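# Descent and strong conceptual completeness for intuitionistic logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a small Heyting pretopos is equivalent to the category of ultrafunctors on its intuitionistic models. The role of ultrapowers is played by Kan extension along flat embeddings of toposes. We deduce that every conservative morphism of Heyting pretoposes is of effective descent. This is the intuitionistic counterpart of the descent theorems conjectured by Pitts and proved by Zawadowski for coherent logic and by Makkai for classical logic. We also prove that Heyting algebras descend along every injective homomorphism, which answers a question of Ghilardi and Zawadowski.

## 1. Introduction

### Previous results

Joyal and Tierney [JT] proved that open surjections of toposes are of effective descent, and Pitts conjectured analogues for finitary logic. Zawadowski [Z] proved lax descent for pretoposes, and Makkai [M2] proved descent for Boolean pretoposes. Both used variants of Makkai's strong conceptual completeness theorem [M1], which recovers a pretopos from its models and their ultraproducts. Shorter proofs are in [BB] and, for pretoposes, in [MV].

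Less was known for intuitionistic first-order logic, that is, for Heyting pretoposes.

- Pitts [P2] proved interpolation and the stability of conservative morphisms under pushout. This gives descent of subobjects and morphisms, but not of objects.
- Pitts [P3] proved conceptual completeness. It detects when a given interpretation is an equivalence, but does not reconstruct a theory from its models.
- Ye [Y] gave a stack representation of the Heyting pretoposes that are complete for finite models on finite Kripke frames.

The later reconstruction theorems [L, DTY, MY] concern coherent logic, other fragments of geometric logic, and higher analogues. Their models need not preserve $\Rightarrow$ or $\forall$. To our knowledge, effective descent and strong conceptual completeness have both remained open for Heyting pretoposes.

There is also a propositional problem, in which whole theories are descended. Ghilardi and Zawadowski [GZ] showed that the dual $\mathbf{HA}_{fp}^{op}$ of the category of finitely presented Heyting algebras is not Barr-exact. They asked whether its regular epimorphisms are nevertheless of effective descent. Almeida and De Berardinis [AD] recently gave a logical reformulation of this question and proved its analogue for the modal logic S5.

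### New results

A *model* of a Heyting pretopos $P$ is a Heyting functor from $P$ to a Grothendieck topos. An *ultrafunctor* assigns to each model an object of its topos. It must be compatible with isomorphisms of models, with open base change, and with the saturation functors of §3. The precise definition is in §4.

**Theorem A.** *For every small Heyting pretopos $P$, evaluation is an equivalence from $P$ to the category of ultrafunctors on its models.*

**Theorem B.** *A Heyting functor $I:P\to Q$ between small Heyting pretoposes is conservative if and only if $P\to\mathrm{Desc}(I)$ is an equivalence. Here descent data are formed using pushouts of Heyting pretoposes.*

In logical terms, let $T'$ be a conservative extension of an intuitionistic theory $T$. Suppose an imaginary sort of $T'$ is independent of the chosen expansion of a $T$-model, up to definable bijections satisfying the cocycle condition. Then it comes from an imaginary sort of $T$.

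**Theorem C.** *For every injective homomorphism $A\to B$ of Heyting algebras, the pushout functor $A/\mathbf{HA}\to B/\mathbf{HA}$ is comonadic. The same holds within finitely presented algebras. In particular, every regular epimorphism of $\mathbf{HA}_{fp}^{op}$ is of effective descent.*

### Method

A geometric morphism $i$ is *flat* if $i_*$ preserves finite coproducts and epimorphisms. Di Liberti [DL] (see also [DY]) showed that coherent toposes are right Kan injective with respect to flat embeddings: the Kan extension of a model $M$ along $i$ is $i_*M$. He recovers ultraproducts by extending along $\mathrm{Set}^X\to\mathrm{Sh}(\beta X)$ and then restricting to points.

We carry out these two steps for an arbitrary topos $\mathcal E$, using a diagram
$$\mathcal E\xrightarrow{\ i\ }\mathrm{Sh}(C)\xleftarrow{\ \pi\ }\Phi C,$$
where $i$ is a flat embedding and $\Phi C$ is Pitts' topos of filters. The functor $\pi^*i_*$ preserves intuitionistic first-order logic. For large enough $C$, it turns a given model into an open pullback of one generic model. By the Joyal–Tierney theorem, an ultrafunctor is therefore defined by a sheaf, which a priori is infinitary. Compatibility with the Kan extension forces this sheaf to be finitary.

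The use of sheaves on filters as intuitionistic reduced powers and saturated models is due to Moerdijk [Mo] and Butz [Bu].

## 2. Preliminaries

"Topos" means Grothendieck topos, and "small" means essentially small. Pullbacks of toposes and pushouts of pretoposes are bicategorical. We use the axiom of choice, and a universe in order to speak of operations on all toposes.

A *Heyting pretopos* is a pretopos in which every pullback map $u^{-1}$ on subobjects has a right adjoint $\forall_u$. A *Heyting functor* is a pretopos functor preserving these adjoints. A pretopos functor is conservative iff it is faithful, iff it is injective on subobject lattices.

We use the following standard facts ([JT]; [J, A4.2, C3.1, C5.1]).

- **(T1)** A geometric morphism $f$ is open iff $f^*$ is a Heyting functor, iff $\Omega\to f_*\Omega$ has an internal left adjoint.
- **(T2)** Open maps and open surjections are stable under pullback.
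- **(T3)** If $f:\mathcal F\to\mathcal B$ is an open surjection, then $\mathcal B$ is equivalent to the category of descent data for $f$. These are objects $Z\in\mathcal F$ with an isomorphism $p_0^*Z\cong p_1^*Z$ in $\mathcal F\times_{\mathcal B}\mathcal F$ satisfying the cocycle condition. (The unit condition follows.)
- **(T4)** If $f$ is a surjection, then $f^*$ is comonadic.

### The topos of filters

We recall Pitts' construction [P2, P3]. Let $C$ be a small pretopos. The objects of $\Lambda C$ are pairs $(A,\mathfrak f)$, where $\mathfrak f$ is a possibly improper filter in $\mathrm{Sub}(A)$. A morphism $(A,\mathfrak f)\to(B,\mathfrak g)$ is the germ of a map $u:U\to B$, with $U\in\mathfrak f$, such that $u^{-1}V\in\mathfrak f$ for all $V\in\mathfrak g$. *Shrinking* $A$ to a member of $\mathfrak f$ gives an isomorphic object, so we may assume $U=A$.

The category $\Lambda C$ is coherent. The subobjects of $(A,\mathfrak f)$ are the filters containing $\mathfrak f$, ordered by reverse inclusion. Finite limits, images and finite joins are computed by performing the operation in $C$ on members of the filters, and taking the filter $\langle\cdots\rangle$ generated by the results. The functor $A\mapsto(A,\{A\})$ is a full coherent embedding $C\to\Lambda C$. A pretopos functor $J$ induces the coherent functor $\Lambda J(A,\mathfrak f)=(JA,\langle J\mathfrak f\rangle)$.

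Write $\mathrm{Sh}$ for sheaves for the coherent topology, and $y$ for the Yoneda embedding. Put $\Phi C=\mathrm{Sh}(\Lambda C)$. The embedding $C\to\Lambda C$ induces $\pi:\Phi C\to\mathrm{Sh}(C)$, and we set
$$\eta_C=\pi^*y:C\to\Phi C.$$
A pretopos functor $J:C\to D$ induces $\Phi J:\Phi D\to\Phi C$. This is pseudofunctorial, and $\pi$ and $\eta$ are pseudonatural. In particular, there are canonical isomorphisms
$$\chi_J:(\Phi J)^*\eta_C\cong\eta_DJ.$$

Call $Z\in\Phi C$ *continuous* if $\operatorname{colim}_{U\in\mathfrak f}Z(U)\to Z(A,\mathfrak f)$ is bijective for every $(A,\mathfrak f)$.

**Lemma 1.** *We have $(\pi^*Y)(A,\mathfrak f)=\operatorname{colim}_{U\in\mathfrak f}Y(U)$. The functor $\pi^*$ is fully faithful, and its essential image consists of the continuous sheaves. Both $(\Phi J)^*$ and $(\Phi J)_*$ preserve continuous sheaves.*

*Proof.* The formula describes the left Kan extension of the presheaf $Y$, so we must check that it defines a sheaf. Consider a finite cover $u_k:(B_k,\mathfrak g_k)\to(A,\mathfrak f)$, with each $u_k$ defined on all of $B_k$.

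As $(V_k)$ ranges over $\prod_k\mathfrak g_k$, the subobjects $\bigvee_ku_k(V_k)$ form a base of $\mathfrak f$. The subobjects $V_k\times_AV_l$ form bases of the filters of the pairwise pullbacks. So the sheaf diagram for our cover is the filtered colimit of the sheaf diagrams of $Y$ for the covers $\{V_k\to\bigvee_lu_l(V_l)\}$. It is therefore an equalizer.

The formula gives $\pi_*\pi^*\cong 1$. It also shows that the counit at $Z$ is invertible exactly when $Z$ is continuous.

The functor $(\Phi J)^*$ preserves continuous sheaves because $(\Phi J)^*\pi^*\cong\pi^*\mathrm{Sh}(J)^*$. Finally, if $Z$ is continuous, then
$$((\Phi J)_*Z)(A,\mathfrak f)=Z(JA,\langle J\mathfrak f\rangle)=\operatorname{colim}_{U\in\mathfrak f}Z(JU).\qquad\square$$

**Lemma 2** (Pitts [P2]). *If $J:C\to D$ is a Heyting functor between small Heyting pretoposes, then $\Phi J$ is open. If $J$ is also conservative, then $\Phi J$ is a surjection.*

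*Proof.* On subobjects, $\Lambda J$ is the map $\mathfrak g\mapsto\langle J\mathfrak g\rangle$. It has the left adjoint $\mathfrak h\mapsto J^{-1}\mathfrak h$. Naturality of this adjoint with respect to $u:(A,\mathfrak f)\to(B,\mathfrak g)$ is the equation
$$J^{-1}\langle (Ju)^{-1}\mathfrak h,\ J\mathfrak f\rangle=\langle u^{-1}J^{-1}\mathfrak h,\ \mathfrak f\rangle .$$
The inclusion $\supseteq$ is clear. Conversely, suppose $(Ju)^{-1}H\wedge JU\le JW$ with $H\in\mathfrak h$ and $U\in\mathfrak f$. Put $V=\forall_u(U\Rightarrow W)$. Then $H\le JV$ and $u^{-1}V\wedge U\le W$, so $W$ belongs to the right-hand side.

The subobjects of a representable sheaf are the ideals of the corresponding subobject lattice in the site. Passing to ideals, we obtain a natural left adjoint to $\Omega\to(\Phi J)_*\Omega$. So $\Phi J$ is open.

If $J$ is conservative, then $J^{-1}\langle J\mathfrak g\rangle=\mathfrak g$. Hence $(\Phi J)^*$ is injective on subobjects of representables, and so it is conservative. $\square$

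**Lemma 3.** *Let $J:C\to D$ be a conservative Heyting functor between small Heyting pretoposes, and let $Y\in\Phi C$. If $(\Phi J)^*Y\cong\eta_DX$ for some $X\in D$, then $Y\cong\eta_CA$ for some $A\in C$.*

*Proof.* Put $f=\Phi J$ and $g=\mathrm{Sh}(J)$. By Lemma 2 and (T4), $Y$ is the equalizer of a pair
$$f_*f^*Y\rightrightarrows f_*f^*f_*f^*Y.$$
Since $f^*Y$ is continuous, Lemma 1 shows that both terms are continuous. Hence so is $Y$, and we may write $Y=\pi^*Y_0$.

From $\pi^*g^*\cong f^*\pi^*$ we see that $g^*$ is conservative and that $g^*Y_0\cong yX$.

Cover $Y_0$ by representables. Since $yX$ is compact, finitely many of them cover after applying $g^*$, and so these already cover $Y_0$. Their coproduct gives an epimorphism $yB\to Y_0$.

Its kernel pair $R\le y(B\times B)$ is a directed union of representable subobjects. The object $g^*R\cong y(JB\times_XJB)$ is compact and $g^*$ is conservative, so $R=yR_0$ for some $R_0\le B\times B$. Then $R_0$ is an equivalence relation, and $Y_0\cong y(B/R_0)$. $\square$

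## 3. Flat embeddings and saturation

Call a small full subcategory $C$ of a topos $\mathcal E$ *ample* if it generates $\mathcal E$, is closed under finite limits, finite coproducts, subobjects and quotients, and satisfies the following condition.

> $(*)$ For every $p:E\to A$ with $A\in C$ and every $S\le E$, there is $b:B\to E$ with $B\in C$ such that $\operatorname{im}(pb)=\operatorname{im}(p)$ and $\forall_{pb}\,b^{-1}S=\forall_pS$.

An ample subcategory is a Heyting pretopos, and its inclusion is a Heyting functor.

**Lemma 4.** *Every set of objects of $\mathcal E$ is contained in an ample subcategory.*

*Proof.* Add a generating set $\mathcal G$ to the given set. Close up, in $\omega$ steps, under the four listed operations and the following one: for each object $A$ obtained, add all coproducts of at most $2|\mathrm{Sub}(A)|$ members of $\mathcal G$.

Given $p$ and $S$, the maps $b:G\to E$ with $G\in\mathcal G$ are jointly epic. Hence
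$$\operatorname{im}(p)=\bigvee_b\operatorname{im}(pb),\qquad \forall_pS=\bigwedge_b\forall_{pb}\,b^{-1}S.$$
Choose one $b$ for each value taken by $\operatorname{im}(pb)$, and one for each value taken by $\forall_{pb}b^{-1}S$. The induced map from the coproduct of their domains witnesses $(*)$. $\square$

Let $C$ be ample. The inclusion $C\to\mathcal E$ induces a geometric morphism $i:\mathcal E\to\mathrm{Sh}(C)$, with $i_*E=\mathcal E(-,E)|_C$. Define the *saturation functor*
$$\Sigma_C=\pi^*i_*:\mathcal E\to\Phi C,\qquad (\Sigma_CE)(A,\mathfrak f)=\operatorname{colim}_{U\in\mathfrak f}\mathcal E(U,E).$$
Its restriction to $C$ is $\eta_C$. For $\mathcal E=\mathrm{Set}$, the values of $\Sigma_CE$ are reduced powers of $E$.

**Proposition 5.**

1. *The morphism $i$ is a flat embedding.*
2. *The functor $\Sigma_C$ is a fully faithful Heyting functor. So is $\eta_P$, for every small Heyting pretopos $P$.*
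3. *Let $T:\mathcal E\to\mathcal E'$ be a Heyting functor that restricts to $T_0:C\to C'$, where $C$ and $C'$ are ample. There is a natural transformation $\kappa:(\Phi T_0)^*\Sigma_C\Rightarrow\Sigma_{C'}T$ whose restriction to $C$ is the isomorphism $\chi_{T_0}$.*

*Proof.* (1) Since $C$ generates, $i_*$ is fully faithful.

Let $p:E\to E'$ be epic, and let $x:A\to E'$ with $A\in C$. Applying $(*)$ to the pullback of $p$ along $x$ gives an epimorphism $B\to A$ in $C$ over which $x$ lifts to $E$. So $i_*p$ is epic.

We have $i_*0=y0=0$. A map $A\to E_1+E_2$ decomposes $A$ into two summands, which lie in $C$. So the disjoint subobjects $i_*E_1$ and $i_*E_2$ cover $i_*(E_1+E_2)$.

(2) By (1) and Lemma 1, $\Sigma=\Sigma_C$ is a fully faithful pretopos functor. Let $p:E\to E'$ and $S\le E$. Left exactness gives $\Sigma\forall_pS\le\forall_{\Sigma p}\Sigma S$.

Conversely, take a section of $\forall_{\Sigma p}\Sigma S$ over $(A,\mathfrak f)$. After shrinking $A$, it is the germ of some $x:A\to E'$. Apply $(*)$ to the pullbacks of $p$ and $S$ along $x$. This gives $B\in C$ and maps $r:B\to A$ and $e:B\to E$ with
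$$pe=xr,\qquad \forall_re^{-1}S=x^{-1}\forall_pS.$$
The germ of $e$ is a section of $\Sigma E$ over $(B,\langle r^{-1}\mathfrak f\rangle)$ lying above the restriction of $x$. It therefore belongs to $\Sigma S$. This means that $r^{-1}U\le e^{-1}S$ for some $U\in\mathfrak f$. Hence $U\le x^{-1}\forall_pS$, and the germ of $x$ belongs to $\Sigma\forall_pS$.

The same argument applies to $\eta_P$, with $B=A\times_{E'}E$.

(3) The maps $\mathcal E(A,E)\to\mathcal E'(TA,TE)$ define a transformation $i_*\Rightarrow\mathrm{Sh}(T_0)_*i'_*T$. Its transpose $\mathrm{Sh}(T_0)^*i_*\Rightarrow i'_*T$ restricts on $C$ to the canonical isomorphism $\mathrm{Sh}(T_0)^*y\cong yT_0$. Apply $\pi^*$. $\square$

For a model $M:P\to\mathcal E$, part (1) and [DL] identify $i_*M$ with the right Kan extension of $M$ along $i$. Part (2) is a Łoś theorem for its restriction $\Sigma_CM$.

## 4. Strong conceptual completeness

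### Ultrafunctors

Fix a class of Heyting functors between toposes, called *admissible*. We require that it be closed under composition and contain all saturation functors and all inverse images of open maps. The results hold for every such class, from the smallest one to the class of all Heyting functors.

Let $P$ be a small Heyting pretopos, with models $M:P\to\mathcal E$ and $M':P\to\mathcal E'$. A *transport* $t=(T,\sigma):M\to M'$ consists of an admissible $T:\mathcal E\to\mathcal E'$ and an isomorphism $\sigma:TM\to M'$. Transports compose by
$$(T',\sigma')(T,\sigma)=(T'T,\ \sigma'\circ T'\sigma).$$
A *2-cell* $(T_1,\sigma_1)\Rightarrow(T_2,\sigma_2)$ between parallel transports is a natural transformation $\tau:T_1\Rightarrow T_2$ with $\sigma_2\circ\tau M=\sigma_1$.

A class $\mathcal S$ of models is *adequate* if it contains a conservative model, and contains the target of every transport whose source it contains. The class of all models is adequate, because it contains $\eta_P$.

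**Definition.** An *ultrafunctor* $F$ on $\mathcal S$ assigns an object $FM\in\mathcal E$ to each $M:P\to\mathcal E$ in $\mathcal S$, and an isomorphism $F(t):T(FM)\to FM'$ to each transport $t=(T,\sigma):M\to M'$. It satisfies two axioms.

- **(U1)** $F(1)=1$, and $F(t't)=F(t')\circ T'F(t)$ for $t'=(T',\sigma')$.
- **(U2)** For each $M$ there is a set $S_M$ of objects of $\mathcal E$ with the following property. If $\tau:t_1\Rightarrow t_2$ is a 2-cell between transports out of $M$ that is invertible at the objects of $S_M$, then $F(t_2)\circ\tau_{FM}=F(t_1)$.

A morphism $F\to F'$ is a family $\phi_M:FM\to F'M$ such that $\phi_{M'}\circ F(t)=F'(t)\circ T\phi_M$ for all $t$. This defines a category $\mathrm{Ult}(\mathcal S)$.

Each $A\in P$ gives an ultrafunctor $\mathrm{ev}_A$, with $\mathrm{ev}_A(M)=MA$ and $\mathrm{ev}_A(T,\sigma)=\sigma_A$. We prove the following stronger form of Theorem A.

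**Theorem 6.** *For every adequate class $\mathcal S$, the functor $\mathrm{ev}:P\to\mathrm{Ult}(\mathcal S)$ is an equivalence.*

Since $\mathrm{ev}_A$ satisfies (U2) with $S_M=\emptyset$, the theorem also holds if (U2) is required for all 2-cells. The weaker axiom is the one needed in §5.

The saturation functors cannot be omitted. The natural numbers object commutes with all inverse image functors, but for $P=\mathrm{FinSet}$ it is not of the form $\mathrm{ev}_A$.

### A reformulation of open descent

Let $\mathcal O$ be a class of open maps into a topos $\mathcal B$. Assume that it contains a surjection and is closed under isomorphism and under precomposition with open maps.

An *arrow* $g'\to g$ of $\mathcal O$ is an open map $h$ between the domains, together with an isomorphism $\gamma:h^*g^*\cong g'^*$. A *family* on $\mathcal O$ consists of an object $Z_g$ of the domain of each $g$, and an isomorphism $h^*Z_g\to Z_{g'}$ for each arrow. These isomorphisms must respect identities, composition, and those isomorphisms $h_1\cong h_2$ that commute with the $\gamma$'s.

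**Lemma 7.** *The functor $Y\mapsto(g^*Y)_g$ is an equivalence from $\mathcal B$ to the category of families on $\mathcal O$.*

*Proof.* Fix a surjection $f:\mathcal F\to\mathcal B$ in $\mathcal O$, and take all products over $\mathcal B$. By (T2), all projections used below are arrows of $\mathcal O$. The values of a family $Z$ on $\mathcal F^2$ and $\mathcal F^3$ make $Z_f$ a descent datum for $f$. By (T3), it suffices to show that $Z\mapsto Z_f$ is a fully faithful functor from families to descent data.

Let $g:\mathcal G\to\mathcal B$ be in $\mathcal O$. The values of $Z$ on the toposes $\mathcal F^n\times\mathcal G$, for $n=1,2,3$, give a descent datum for the open surjection $\mathcal F\times\mathcal G\to\mathcal G$. The structure maps of $Z$ identify this datum both with the canonical datum of $Z_g$ and with the base change of the datum $Z_f$.

By (T3), a morphism of descent data $v:Z_f\to Z'_f$ therefore determines a unique map $v_g:Z_g\to Z'_g$ whose pullback to $\mathcal F\times\mathcal G$ agrees with that of $v$. Any morphism of families extending $v$ must have these components. Also $v_f=v$, because $v$ respects the descent data.

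Finally, the maps $v_g$ are compatible with each arrow $(h,\gamma):g'\to g$. This can be checked after pullback along the surjection $\mathcal F\times\mathcal G'\to\mathcal G'$. There the open map $1\times h$ identifies both $h^*v_g$ and $v_{g'}$ with the pullback of $v$. $\square$

### Proof of Theorem 6

For an open map $g$ into $\Phi P$, put $M_g=g^*\eta_P$. Let $\mathcal O$ be the class of those $g$ with $M_g\in\mathcal S$.

Let $M:P\to\mathcal E$ be in $\mathcal S$, and let $C$ be an ample subcategory containing the image of $M$. Write $M_C:P\to C$ for the corestriction, and put $g_C=\Phi(M_C)$. This map is open by Lemma 2. Since $\Sigma_CM=\eta_CM_C$, we have a transport
$$s_C=(\Sigma_C,\chi_{M_C}^{-1}):M\to M_{g_C}.$$
So $g_C\in\mathcal O$. If $M$ is conservative, then $g_C$ is a surjection. Thus Lemma 7 applies to $\mathcal O$.

An arrow $(h,\gamma):g'\to g$ gives a transport $(h^*,\gamma\eta_P):M_g\to M_{g'}$. By (U1) and (U2), every ultrafunctor therefore restricts to a family on $\mathcal O$. The restriction of $\mathrm{ev}_A$ is the family of $\eta_PA$.

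*Full faithfulness.* The functor $\mathrm{ev}$ is faithful because $\mathcal S$ contains a conservative model.

Let $\phi:\mathrm{ev}_A\to\mathrm{ev}_B$. By Lemma 7 and full faithfulness of $\eta_P$, there is $u:A\to B$ with $\phi_{M_g}=M_gu$ for all $g\in\mathcal O$. For arbitrary $M\in\mathcal S$, compatibility with $s_C$ gives $\Sigma_C\phi_M=\Sigma_CMu$. Hence $\phi_M=Mu$.

*Finding the representing object.* Let $F$ be an ultrafunctor. Lemma 7 gives $Y\in\Phi P$ and an isomorphism of families $\beta_g:g^*Y\to FM_g$.

Call an ample subcategory a *chart* for $M$ if it contains the image of $M$, the object $FM$ and the set $S_M$. Charts exist by Lemma 4. Take a conservative $M\in\mathcal S$ and a chart $C$ for it. Then
$$\Phi(M_C)^*Y\cong FM_{g_C}\cong\Sigma_C(FM)=\eta_C(FM).$$
By Lemma 3, we may assume that $Y=\eta_PA$ for some $A\in P$. Write $E=\mathrm{ev}_A$, so that $\beta_g:EM_g\to FM_g$.

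*Extending $\beta$ to all models.* Let $M\in\mathcal S$ and let $C$ be a chart for $M$. Since $\Sigma_C$ is fully faithful, there is a unique isomorphism $\alpha_{M,C}:EM\to FM$ with
$$F(s_C)\circ\Sigma_C\alpha_{M,C}=\beta_{g_C}\circ E(s_C).\tag{1}$$

Let $t=(T,\sigma):M\to M'$ be a transport, and let $C,C'$ be charts for $M,M'$ with $TC\subseteq C'$. Abbreviate the data attached to $(M,C)$ by $\alpha,s,g,\Sigma$, and those attached to $(M',C')$ by $\alpha',s',g',\Sigma'$. We claim that
$$F(t)\circ T\alpha=\alpha'\circ E(t).\tag{2}$$

Let $T_0:C\to C'$ be the restriction of $T$. The map $h=\Phi T_0$ is open, and $\sigma:T_0M_C\cong M'_{C'}$ induces an isomorphism $\gamma:h^*g^*\cong g'^*$. Let $\bar t:M_g\to M_{g'}$ be the transport given by $(h,\gamma)$.

Consider the transformation $\kappa:h^*\Sigma\Rightarrow\Sigma'T$ of Proposition 5(3). It restricts to $\chi_{T_0}$ on $C$, so by pseudonaturality of $\eta$ it is a 2-cell $\bar t s\Rightarrow s't$. It is invertible on $C$, which contains $S_M$. So (U1) and (U2) give, for $G=E$ and for $G=F$,
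$$G(s')\circ\Sigma'G(t)\circ\kappa_{GM}=G(\bar t)\circ h^*G(s).\tag{3}$$
Now compute:
$$\begin{aligned}
F(s')\circ\Sigma'(F(t)\circ T\alpha)\circ\kappa_{EM}
&=F(s')\circ\Sigma'F(t)\circ\kappa_{FM}\circ h^*\Sigma\alpha &&\text{(naturality of }\kappa)\\
&=F(\bar t)\circ h^*(F(s)\circ\Sigma\alpha)&&\text{(by (3))}\\
&=F(\bar t)\circ h^*\beta_g\circ h^*E(s)&&\text{(by (1))}\\
&=\beta_{g'}\circ E(\bar t)\circ h^*E(s)&&(\beta\text{ is a map of families})\\
&=\beta_{g'}\circ E(s')\circ\Sigma'E(t)\circ\kappa_{EM}&&\text{(by (3))}\\
&=F(s')\circ\Sigma'(\alpha'\circ E(t))\circ\kappa_{EM}&&\text{(by (1))}.
\end{aligned}$$
The maps $F(s')$ and $\kappa_{EM}$ are invertible, and $\Sigma'$ is faithful. This proves (2).

Any two charts for $M$ are contained in a third. So (2), applied to the identity transport, shows that $\alpha_{M,C}$ does not depend on $C$. For any $t$ and $C$, a suitable $C'$ exists by Lemma 4. Hence (2) says that $\alpha$ is an isomorphism $\mathrm{ev}_A\cong F$. $\square$

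## 5. Descent for Heyting pretoposes

Let $I:P\to Q$ be a Heyting functor between small Heyting pretoposes. Form $Q+_PQ$ and $Q+_PQ+_PQ$ in the 2-category of small Heyting pretoposes, Heyting functors and natural isomorphisms. Let $d_0,d_1:Q\to Q+_PQ$ be the coprojections.

An object of $\mathrm{Desc}(I)$ is an object $X\in Q$ with an isomorphism $\theta:d_0X\to d_1X$ satisfying the unit and cocycle conditions. Morphisms are the maps of $Q$ that commute with these isomorphisms.

Let $N,N':Q\to H$ be Heyting functors, and let $\sigma:NI\cong N'I$. By the universal property of the pushout, $\theta$ determines an isomorphism $\theta_\sigma:NX\to N'X$. Here $H$ may be large, since the data lie in a small Heyting sub-pretopos. We have
$$\theta_{T\sigma}=T\theta_\sigma,\qquad\theta_{\sigma'\sigma}=\theta_{\sigma'}\theta_\sigma,\qquad\theta_{\nu I}=\nu_X\tag{4}$$
for every Heyting functor $T$ out of $H$ and every isomorphism $\nu:N\cong N'$. These identities come from the universal property, the cocycle condition and the unit condition respectively.

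A map $u:X\to X'$ is a morphism of descent data iff $N'u\circ\theta_\sigma=\theta'_\sigma\circ Nu$ for all $(N,N',\sigma)$. It suffices to test this for small $H$. The comparison functor $P\to\mathrm{Desc}(I)$ sends $A$ to $IA$, with $\theta_\sigma=\sigma_A$.

**Proof of Theorem B.** The forgetful functor $\mathrm{Desc}(I)\to Q$ is conservative. So if the comparison functor is an equivalence, then $I$ is conservative.

Conversely, let $I$ be conservative. Let $\mathcal S$ be the class of models of $P$ that are isomorphic to $NI$ for some model $N$ of $Q$. It is closed under transport and contains the conservative model $M_0=\eta_QI$, so it is adequate.

For each $M\in\mathcal S$, choose a model $N_M$ of $Q$ and an isomorphism $\lambda_M:N_MI\to M$. For $M_0$, choose $\eta_Q$ and the identity. For a transport $t=(T,\sigma):M\to M'$, put
$$\hat t=\lambda_{M'}^{-1}\circ\sigma\circ T\lambda_M:\ TN_MI\to N_{M'}I.$$
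Given a descent datum $(X,\theta)$, define
$$(RX)(M)=N_MX,\qquad (RX)(t)=\theta_{\hat t}.$$

Axiom (U1) follows from (4). For (U2), let $S_M$ be the set of objects in the image of $N_M$. If $\tau:t_1\Rightarrow t_2$ is invertible on $S_M$, then $\tau N_M$ is an isomorphism of models of $Q$, and $\hat t_1=\hat t_2\circ\tau N_MI$. By (4),
$$\theta_{\hat t_1}=\theta_{\hat t_2}\circ\tau_{N_MX},$$
as required.

We obtain a functor $R:\mathrm{Desc}(I)\to\mathrm{Ult}(\mathcal S)$. The isomorphisms $\lambda_M$ identify the composite
$$P\to\mathrm{Desc}(I)\xrightarrow{R}\mathrm{Ult}(\mathcal S)$$
with $\mathrm{ev}$, which is an equivalence by Theorem 6. It remains to show that $R$ is fully faithful. It is faithful because $(Ru)_{M_0}=\eta_Qu$.

Let $\phi:RX\to RX'$. Then $\phi_{M_0}=\eta_Qu$ for a unique $u:X\to X'$. To see that $u$ is a morphism of descent data, take $(N,N',\sigma)$ with values in a small $H$. There are two transports $M_0\to\eta_HN'I$, namely
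$$t_1=((\Phi N)^*,\ \eta_H\sigma\circ\chi_NI),\qquad t_2=((\Phi N')^*,\ \chi_{N'}I).$$
By (4), the isomorphisms $\chi_N$ and $\chi_{N'}$ identify $(RX)(t_2)^{-1}\circ(RX)(t_1)$ with $\eta_H\theta_\sigma$. The same holds for $X'$. Compatibility of $\phi$ with $t_1$ and $t_2$ therefore gives
$$\eta_H(N'u\circ\theta_\sigma)=\eta_H(\theta'_\sigma\circ Nu).$$
Since $\eta_H$ is faithful, $u$ is a morphism of descent data.

Finally, $Ru$ and $\phi$ agree at $M_0$. Since $M_0$ is faithful, Theorem 6 shows that evaluation at $M_0$ is faithful on $\mathrm{Ult}(\mathcal S)$. Hence $Ru=\phi$. $\square$

## 6. Descent for Heyting algebras

We now use the propositional form of the two steps of §3:
$$H\to\mathrm{Idl}(H)\to\mathrm{Up}(\operatorname{Spec}H).$$
Here $\operatorname{Spec}H$ is the poset of prime filters of $H$, and $\mathrm{Up}$ denotes the algebra of up-sets. When $H$ is complete, the first map is the direct image of Joyal's flat embedding of locales (see [DL]). The second map is restriction to points. The composite is the usual Stone embedding, an injective Heyting homomorphism. As in Lemma 7, we compare two models by passing to a fibre product with a third.

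We use two theorems.

- **(H1)** [P1] In $\mathbf{HA}$, every pushout of an injective homomorphism is injective, and epimorphisms are surjective.
- **(H2)** (Uniform interpolation [P4].) For a finite list $\vec u$ of indeterminates, the inclusion $H\to H[\vec u]$ has a right adjoint $\forall\vec u$, which is natural in the Heyting algebra $H$.

By (H1), pushout along an injective homomorphism is a faithful functor that reflects injectivity. Being faithful, it reflects epimorphisms. So it reflects surjections and isomorphisms.

**Proof of Theorem C.** Write $\otimes$ for the coproduct of $A$-algebras, and $[-,-]$ for maps out of a pushout. For an $A$-algebra $C$, let $\iota:C\to B\otimes C$ be the second coprojection. For a $B$-algebra $C$, let $\epsilon:B\otimes C\to C$ be the counit.

A descent datum, that is, a coalgebra for the comonad, is a $B$-algebra $C$ with a $B$-algebra map $\xi:C\to B\otimes C$ such that
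$$\epsilon\xi=1,\qquad(1\otimes\xi)\xi=(1\otimes\iota)\xi.\tag{5}$$
The comparison functor is conservative. Its right adjoint sends $(C,\xi)$ to the $A$-algebra
$$D=\{c\in C:\xi c=\iota c\}.$$
So it suffices to show that the canonical map $m:B\otimes D\to C$ is always an isomorphism.

*Step 1. If $\iota c\le\xi c'$, then there is $d\in D$ with $c\le d\le c'$.*

The algebra $B$ is a filtered colimit of finitely presented $A$-algebras. By (5), we can therefore find one of these, $B_0=A[\vec u]/(\varphi=1)$, and an element $s\in B_0\otimes C$ mapping to $\xi c'$, such that
$$c\le s\ \text{ in }B_0\otimes C,\qquad(1\otimes\xi)s=(1\otimes\iota)s\ \text{ in }B_0\otimes(B\otimes C).$$
For every $A$-algebra $H$, the map $H\to B_0\otimes H=H[\vec u]/(\varphi=1)$ has the right adjoint
$$\forall_0:[x]\mapsto\forall\vec u\,(\varphi\Rightarrow x).$$
By (H2), this adjoint is natural in $H$.

Put $d=\forall_0s$. Naturality with respect to $\xi$ and $\iota$ gives
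$$\xi d=\forall_0(1\otimes\xi)s=\forall_0(1\otimes\iota)s=\iota d,$$
so $d\in D$. By adjointness, $c\le d$ and $\iota d\le\xi c'$. Applying $\epsilon$ gives $d\le c'$.

*Step 2. Fibre products of spectra.*

A homomorphism of Heyting algebras induces a p-morphism of spectra, which is surjective if the homomorphism is injective. Both p-morphisms and surjections are stable under pullback in posets. For an $A$-algebra $H$, put
$$W(H)=\operatorname{Spec}B\times_{\operatorname{Spec}A}\operatorname{Spec}H,\qquad K(H)=\mathrm{Up}(W(H)).$$
Then $K$ is a functor from $A$-algebras to Heyting algebras. The two projections give homomorphisms $b_H:B\to K(H)$ and $k_H:H\to K(H)$, which agree on $A$ and are natural in $H$. Since $A\to B$ is injective, $k_H$ is injective.

Define $\gamma=[b_C,k_C]\xi:C\to K(C)$. Naturality and (5) give
$$K(\xi)\gamma=K(\iota)\gamma.\tag{6}$$

*Step 3. Let $(e,z),(e,z')\in W(C)$ with $z\cap D=z'\cap D$. Then for all $c\in C$, we have $(e,z)\in\gamma c$ iff $(e,z')\in\gamma c$.*

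We first find a prime filter $r$ of $B\otimes C$ that contains $\iota(z)\cup\xi(z')$ and is disjoint from $\xi(C\setminus z')$. If there were none, the prime filter theorem would give
$$\iota c_1\wedge\xi c_2\le\xi c_3\quad\text{with }c_1\in z,\ c_2\in z',\ c_3\notin z'.$$
Step 1 would then give $d\in D$ with $c_1\le d\le(c_2\Rightarrow c_3)$. But $d\in z\cap D\subseteq z'$ forces $c_3\in z'$, a contradiction.

Thus $\xi^{-1}r=z'$ and $\iota^{-1}r\supseteq z$. The first equation shows that $r$ and $z'$ lie over the same prime filter of $A$, so $(e,r)\in W(B\otimes C)$.

Suppose $(e,z)\in\gamma c$. Since $\gamma c$ is an up-set, $(e,\iota^{-1}r)\in\gamma c$. By (6), $(e,z')=(e,\xi^{-1}r)\in\gamma c$. The converse follows by symmetry.

*Step 4. If $A$-algebra maps $f,g:C\to H$ agree on $D$, then $g=[g_B,f]\xi$, where $g_B$ is the composite of $g$ with $B\to C$.*

For $A$-algebra maps $a:B\to L$ and $v:C\to L$, write $a\cdot v=[a,v]\xi:C\to L$. The equations (5) give
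$$v_B\cdot v=v,\qquad a'\cdot(a\cdot v)=a'\cdot v.$$
Put $b=b_H$ and $k=k_H$. By Step 3 we have $K(f)\gamma=K(g)\gamma$, which says that $b\cdot(kf)=b\cdot(kg)$. With $a=kg_B$, we obtain
$$kg=a\cdot(kg)=a\cdot(b\cdot(kg))=a\cdot(b\cdot(kf))=a\cdot(kf)=k\circ(g_B\cdot f).$$
The claim follows because $k$ is injective.

*Step 5. The map $m$ is an isomorphism.*

Let $H=C\otimes_DC$ be the pushout over $D$, with coprojections $g$ and $f$. Put $\psi=[g_B,f]:B\otimes C\to H$. Then $\psi\iota=f$, and $\psi\xi=g$ by Step 4. So $\psi\circ[\xi,\iota]=1_H$. Also $[\xi,\iota]\circ\psi=1$, because $\xi$ is a $B$-algebra map.

Hence $\psi$ is an isomorphism. Under the identification $(B\otimes D)\otimes_DC=B\otimes C$, it is the pushout of $m$ along the injection $D\to C$. So $m$ is an isomorphism, and comonadicity follows.

*Step 6. If $A$, $B$ and $C$ are finitely presented, then so is $D$.*

The algebra $C\cong B\otimes D$ is generated over $B$ by finitely many elements of $D$. These define a map $A[\vec u]\to D$. It becomes surjective after applying $B\otimes-$, so it is surjective.

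Its kernel filter generates the kernel filter of $B[\vec u]\to C$. The latter is principal, because $C$ is finitely presented and $B[\vec u]$ is finitely generated. It is therefore generated by the image of a single element $\varphi$ of the former. The map $A[\vec u]/(\varphi=1)\to D$ becomes invertible after applying $B\otimes-$, so it is invertible.

Finitely presented algebras are closed under pushouts, so the equivalence between $A$-algebras and descent data restricts to them. Finally, a regular monomorphism of $\mathbf{HA}_{fp}$ is injective, because the free algebra on one generator is finitely presented. This proves the last assertion of Theorem C. $\square$
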